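\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Seq}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\De}{\mathcal{D}_{\mathrm{e}}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{h}}}
\newcommand{\Dhe}{\mathcal{D}_{\mathrm{he}}}
\newcommand{\he}{\le_{\mathrm{he}}}
\newcommand{\nhe}{\not\le_{\mathrm{he}}}
\newcommand{\eqhe}{\equiv_{\mathrm{he}}}
\newcommand{\leh}{\le_{\mathrm{h}}}
\newcommand{\nleh}{\not\le_{\mathrm{h}}}
\newcommand{\lc}{\mathsf{L}}
\newcommand{\rc}{\mathsf{R}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\supp}{\operatorname{supp}}
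\newcommand{\res}{{\restriction}}
\newcommand{\dg}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Definability in the hyperenumeration degrees:\\ totality and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperenumeration reducibility, introduced by Sanchis in 1978, is to hyperarithmetic reducibility what enumeration reducibility is to Turing reducibility. We settle the totality problem and the automorphism problem for its degrees: the hypertotal degrees, which form a copy of the hyperdegrees, are first-order definable, and there is no nontrivial automorphism. In fact, the hyperenumeration degrees are biinterpretable with second order arithmetic without parameters.

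Two theorems tie the enumeration degrees to the Turing degrees, and neither holds at this level. Selman's theorem was known to fail. We show that the description of the total degrees as the joins of maximal Kalimullin pairs fails too, and we prove substitutes for both.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the degree structure obtained by comparing sets of natural numbers through positive $\Pi^1_1$ definitions. Its model is the partial order $\De$ of the enumeration degrees \cite{FR}. A set $A$ is \emph{enumeration reducible} to $B$, written $A\le_{\mathrm e}B$, if $A$ is generated from $B$ by a c.e.\ family of rules of the form ``if the finite set $D$ is contained in $B$, then $n\in A$''. The degrees of the sets $X^\pm:=X\oplus\overline X$ are called \emph{total}, and they form a copy of the Turing degrees. Every enumeration degree is determined by the total degrees above it.

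\begin{theorem}[Selman \cite{Selman}]\label{selman}
$A\le_{\mathrm e}B$ if and only if $A\le_{\mathrm e}X^\pm$ for every $X$ such that $B\le_{\mathrm e}X^\pm$.
\end{theorem}

Much of the work on $\De$ has been directed at two questions that go back to Rogers \cite{Rogers}: are the total degrees definable from the order, and is there a nontrivial automorphism? Kalimullin \cite{Kalimullin} found a definable class of pairs of degrees, now called $\K$-pairs, which generalize the pairs formed by a semirecursive set \cite{Jockusch} and its complement. Ganchev and Soskova \cite{GS} used maximal $\K$-pairs to define totality among the $\Sigma^0_2$ degrees. Cai, Ganchev, Lempp, Miller and Soskova \cite{CGLMS} then answered the first question by proving that the nonzero total degrees are exactly the joins of maximal $\K$-pairs. Together with Theorem \ref{selman}, this shows that $\De$ is rigid if the Turing degrees are, and a proof of the latter has recently been announced \cite{OpenAI}.

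Sanchis \cite{Sanchis} introduced the higher analog $\he$ of enumeration reducibility, in which the $\Pi^1_1$ sets play the role of the c.e.\ sets. The degrees of the sets $X^\pm$ in the resulting structure $\Dhe$ are called \emph{hypertotal}, and they form a copy of the hyperdegrees $\Dh$. Slaman and Woodin proved that $\Dh$ is rigid and biinterpretable with second order arithmetic (see \cite{Slaman}, and \cite{Shore} for a direct proof). Soskova \cite{Soskova} drew attention to how little is known about $\Dhe$, and Jacobsen-Grocott \cite{JG} showed that the analog of Selman's theorem is false in it. Thus the rigidity of $\Dh$ does not transfer to $\Dhe$ in the classical way, even granted a definition of the hypertotal degrees. We know of no earlier answer to either of Rogers' questions for $\Dhe$.

We answer both. The hypertotal degrees are definable in $\Dhe$ without parameters (Theorem \ref{totality}). Moreover, $\Dhe$ is rigid, and a relation on it is first-order definable exactly when it is definable in second order arithmetic (Theorem \ref{main}). The proofs use the theorem of Slaman and Woodin, but not \cite{OpenAI}.

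The main obstacle is that a hyperenumeration may depend on infinitely many elements of its oracle. Selman's and Kalimullin's arguments force with conditions that depend on the given sets, and for hyperenumerations the forcing relation then depends on these sets in an uncontrolled way. We instead replace a set $A$ by the left cut of the real number $\sum_{n\in A\cap G}3^{-n}$, where $G$ is Cohen generic. This gives a substitute for Selman's theorem (Theorem \ref{cuts}) and the definability of $\K$-pairs (Theorem \ref{kpairs}).

A second obstacle is that the characterization in \cite{CGLMS} is false in $\Dhe$. Maximal $\K$-pairs come either from cuts in the rationals or from cuts determined by binary sequences of length $\omega_1^{\mathrm{CK}}$ (Theorem \ref{classification}), and those of the second kind need not have hypertotal join. In particular, $\De$ and $\Dhe$ are not elementarily equivalent (Proposition \ref{difference}). We separate the two kinds by an order-theoretic form of Spector's theorem that $\Pi^1_1$ sets have only two hyperdegrees. Figure \ref{summary} compares the two structures.

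\begin{figure}[ht]
\centering\small
\begin{tabular}{l|l|l}
 & $\De$ & $\Dhe$\\ \hline
Selman's theorem holds & yes \cite{Selman} & no \cite{JG}; see Theorem \ref{cuts}\\
$\K$-pairs are definable & yes \cite{Kalimullin} & yes, Theorem \ref{kpairs}\\
Maximal $\K$-pairs have (hyper)total join & yes \cite{CGLMS} & no, Proposition \ref{difference}\\
The (hyper)total degrees are definable & yes \cite{CGLMS} & yes, Theorem \ref{totality}\\
The structure is rigid & yes, given \cite{OpenAI} & yes, Theorem \ref{main}
\end{tabular}
\caption{Enumeration degrees and hyperenumeration degrees.}\label{summary}
\end{figure}

In \S\ref{background} we fix notation and list the results that we quote. Cuts of real numbers and $\K$-pairs are treated in \S\ref{sec:cuts}. In \S\ref{sec:maximal} we classify the maximal $\K$-pairs and define the hypertotal degrees. In \S\ref{sec:all} we pass from these to arbitrary degrees, and \S\ref{sec:open} contains some further questions.

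\section{Background}\label{background}

\subsection{Hyperarithmetic theory}

Our general references are \cite{Sacks} and \cite{Moschovakis}. All pointclasses are lightface. Pairs of numbers, finite strings and rationals are identified with natural numbers by computable bijections. We write $\sigma\sqsubseteq\tau$ if $\sigma$ is an initial segment of $\tau$, and $|\sigma|$ for the length of $\sigma$. For a finite binary string $\sigma$, $[\sigma]$ is the set of its extensions in $2^\N$.

Let $\kappa:=\omega_1^{\mathrm{CK}}$. We denote by $\KO$ Kleene's set of ordinal notations, by $\KO_\alpha$ the set of notations for ordinals below $\alpha$, and by $\leh$ hyperarithmetic reducibility. The levels of the constructible hierarchy are written $\LL_\alpha$. A relation on $\LL_\kappa$ is \emph{$\kappa$-c.e.}\ if it is $\Sigma_1$ over $\LL_\kappa$, with parameters allowed, and a function is \emph{$\kappa$-computable} if its graph is $\kappa$-c.e. Since $\LL_\kappa$ is admissible, $\Sigma_1$ replacement and $\Sigma_1$ recursion hold in it.

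\begin{theorem}\label{facts}
The following statements hold.
\begin{enumerate}[(i)]
\item A subset of $\N$ belongs to $\LL_\kappa$ iff it is $\Delta^1_1$, and it is $\kappa$-c.e.\ iff it is $\Pi^1_1$. The restriction of a $\Pi^1_1$ relation $P(n,S)$ to $S\in\LL_\kappa$ is $\kappa$-c.e. There is a $\kappa$-computable injection $c\colon\LL_\kappa\to\N$.
\item (Spector) If $A$ is $\Pi^1_1(X)$ but not $\Delta^1_1(X)$, then $\KO\leh\KO^X\leh A\oplus X$. Also, $\omega_1^X=\kappa$ iff $\KO\nleh X$.
\item The unique member of a $\Sigma^1_1$ singleton is hyperarithmetic. By Gandy's basis theorem, there is a nonhyperarithmetic $X<_{\mathrm h}\KO$.
\item (\cite{Kechris}) If $P(x,z)$ is $\Pi^1_1$ (resp.\ $\Sigma^1_1$), then so is the relation ``$P(x,z)$ holds for comeager many $z\in U$'', in the variables $x$ and $U$, where $U$ ranges over basic open sets.
\item (\cite{Thomason}) $\omega_1^z=\kappa$ for comeager many $z$.
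\end{enumerate}
\end{theorem}

In (iv) and (v), $z$ may range over any finite product of copies of $2^\N$ and $\R$. We abbreviate the quantifier in (iv) by $(\forall^*z\in U)$. Every set to which we apply the Baire property belongs to the $\sigma$-algebra generated by the analytic sets.

\subsection{Hyperenumeration operators}

\begin{definition}[\cite{Sanchis}]\label{def:he}
Let $(D_u)_{u\in\N}$ be the canonical list of finite sets. An \emph{operator} is a map of the form
\[
\Gamma(S)=\{n:(\forall f\in\N^\N)(\exists m,u)(\langle n,f\res m,u\rangle\in W\land D_u\subseteq S)\},
\]
where $W$ is c.e. We write $A\he B$ if $A=\Gamma(B)$ for some operator $\Gamma$.
\end{definition}

The following form of the familiar passage from monotone to positive definitions will be used without further mention.

\begin{lemma}\label{monotone}
The operators are exactly the maps $S\mapsto\{n:P(n,S)\}$ with $P$ a $\Pi^1_1$ relation that is monotone (i.e.\ closed upwards under inclusion) in $S$. Moreover, $A\he B\oplus X^\pm$ iff $A=\{n:P(n,B,X)\}$ for some $\Pi^1_1$ relation $P(n,S,Z)$ that is monotone in $S$.
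\end{lemma}
\begin{proof}
Operators are clearly $\Pi^1_1$ and monotone. Conversely, let $P$ be monotone and write $P(n,T)$ as $(\forall g)(\exists m)\,C(n,T\res m,g\res m)$ with $C$ computable. Then $P(n,S)$ holds iff $P(n,T)$ holds for all $T\supseteq S$, that is, iff
\[
(\forall T)(\forall g)(\exists m)\big(C(n,T\res m,g\res m)\lor(\exists i<m)(i\in S\land i\notin T)\big).
\]
Coding $(T,g)$ by one function gives the form in Definition \ref{def:he}.

In the second statement the left-to-right direction is clear. For the other, the relation $(\forall Z)(S'\subseteq Z^\pm\to P(n,S,Z))$ is $\Pi^1_1$ and monotone in $S\oplus S'$, and $X^\pm\subseteq Z^\pm$ holds only for $Z=X$.
\end{proof}

Accordingly, we allow operators $\Gamma(S,Z)$ with additional arguments $Z$ in which they need not be monotone. Operators are closed under composition \cite{Sanchis}; indeed $n\in\Gamma(\Delta(S))$ iff $n\in\Gamma(T)$ for all $T\supseteq\Delta(S)$. Thus $\he$ is a preorder. We write $\deg(A)$ for the degree of $A$ and $\Dhe$ for the partial order of all degrees. Its least element $\dg0$ consists of the $\Pi^1_1$ sets, and $\oplus$ induces the join $\vee$.

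By Lemma \ref{monotone}, $A\he X^\pm$ iff $A$ is $\Pi^1_1(X)$. Hence $X\mapsto\deg(X^\pm)$ induces an isomorphism from $\Dh$ onto the hypertotal degrees. Note that $\KO^\pm\eqhe\overline\KO$.

When a set $Z\subseteq\LL_\kappa$ occurs in a reduction, or is said to be $\Pi^1_1$, we mean the set of codes $c[Z]$. For $Z\subseteq\N$ this does not change the degree.

\begin{lemma}\label{bounded}
If $B_0,B_1\subseteq\LL_\kappa$ and $\theta$ is $\kappa$-c.e., then
\[
\{u:(\exists h_0,h_1\in\LL_\kappa)(h_0\subseteq B_0\land h_1\subseteq B_1\land\theta(u,h_0,h_1))\}\he B_0\oplus B_1.
\]
\end{lemma}
\begin{proof}
On codes, $\theta$ is $\Pi^1_1$ and the quantifiers range over numbers. The map $h\mapsto c[h]$ is $\kappa$-computable, so the relation $N(m,i)$ saying that $m=c(h)$ for some $h$ with $i\notin c[h]$ is $\Pi^1_1$. If $m=c(h)$, then $h\subseteq B_j$ iff $(\forall i)(N(m,i)\lor i\in c[B_j])$. This is $\Pi^1_1$ and monotone in $c[B_j]$.
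\end{proof}

Finally, we need one result about the global structure of the hyperdegrees.

\begin{theorem}[Slaman and Woodin; see \cite{Slaman,Shore}]\label{SW}
There is a parameter-free interpretation of $(\N,\mathcal P(\N),+,\times,\in)$ in $(\Dh,\le)$ for which the map sending (the codes of) a set $X$ to the hyperdegree of $X$ is definable without parameters.
\end{theorem}

\section{Cuts and Kalimullin pairs}\label{sec:cuts}

\subsection{Cuts of real numbers}

\begin{definition}
For $r\in\R$ let $\lc(r):=\{q\in\Q:q<r\}$, $\rc(r):=\{q\in\Q:q>r\}$ and $r^\pm:=\lc(r)^\pm$. For $S\subseteq\N$ let $\mu(S):=\sum_{n\in S}3^{-n}$.
\end{definition}

As an oracle, $r$ stands for $\lc(r)$. It is immediate that
\[
r^\pm\eqhe\lc(r)\oplus\rc(r),\qquad \lc(r+s)\he\lc(r)\oplus\lc(s),\qquad \lc(\mu(S))\he S.
\]
Since $\sum_{m>n}3^{-m}=3^{-n}/2$, the set $S$ is computable from $\lc(\mu(S))$. Hence $S$ and $\mu(S)$ have the same hyperdegree.

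Given $A\subseteq\N$, a finite binary string $\sigma$ and $n\ge|\sigma|$, put
\[
\sigma_n:=\sigma0^{n-|\sigma|}1,\qquad \xi^{A,\sigma}_n:=\mu(\{i<|\sigma|:i\in A\land\sigma(i)=1\})+\tfrac34\,3^{-n}.
\]
For fixed $A$ and $\sigma$, the sequence of rationals $(\xi^{A,\sigma}_n)_n$ is computable. For every $G\in[\sigma_n]$ we have
\begin{equation}\label{threshold}
n\in A\implies\mu(A\cap G)>\xi^{A,\sigma}_n,\qquad n\notin A\implies\mu(A\cap G)<\xi^{A,\sigma}_n.
\end{equation}

The next theorem is our substitute for Theorem \ref{selman}.

\begin{theorem}\label{cuts}
The following are equivalent:
\begin{enumerate}[(i)]
\item $A\he B$;
\item for all $X\subseteq\N$ and $r\in\R$, if $\lc(r)\he A\oplus X^\pm$ then $\lc(r)\he B\oplus X^\pm$;
\item $\lc(t+\mu(A\cap G))\he B\oplus G^\pm\oplus t^\pm$ for all $(G,t)\in2^\N\times\R$;
\item the reduction in (iii) holds for a nonmeager set of pairs $(G,t)$.
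\end{enumerate}
\end{theorem}
\begin{proof}
Since $\lc(t+\mu(A\cap G))\he A\oplus G^\pm\oplus t^\pm$, each statement implies the next.

Assume (iv). For the pairs in question, $\lc(\mu(A\cap G))\he B\oplus G^\pm\oplus t^\pm$. There are only countably many operators, so there are an operator $\Gamma$, a string $\sigma$ and a rational open interval $I$ such that $\Gamma(B,G,t)=\lc(\mu(A\cap G))$ for comeager many $(G,t)\in[\sigma]\times I$. By \eqref{threshold}, for $n\ge|\sigma|$,
\[
n\in A\iff(\forall^*(G,t)\in[\sigma_n]\times I)\ \ \xi^{A,\sigma}_n\in\Gamma(B,G,t).
\]
The right-hand side is monotone in $B$, and it is $\Pi^1_1$ by Theorem \ref{facts}(iv).
\end{proof}

\subsection{Kalimullin pairs}

We take Kalimullin's definition \cite{Kalimullin} and replace ``c.e.'' by ``$\Pi^1_1$''.

\begin{definition}
The ordered pair $(A,B)$ is a \emph{$\K$-pair} if there is a $\Pi^1_1$ set $W\subseteq\N^2$, called a \emph{witness}, such that $A\times B\subseteq W$ and $(\overline A\times\overline B)\cap W=\emptyset$. It is \emph{nontrivial} if neither $A$ nor $B$ is $\Pi^1_1$.
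\end{definition}

Kalimullin's order-theoretic characterization remains true, with a different proof.

\begin{theorem}\label{kpairs}
Let $\dg a=\deg(A)$ and $\dg b=\deg(B)$. Then $(A,B)$ is a $\K$-pair iff every degree $\dg x$ is the greatest lower bound of $\dg a\vee\dg x$ and $\dg b\vee\dg x$.
\end{theorem}
\begin{proof}
Let $W$ be a witness and suppose that $C=\Gamma(A\oplus X)=\Delta(B\oplus X)$. We claim that $n\in C$ iff
\[
(\forall A',B')\big((\overline{A'}\times\overline{B'})\cap W\ne\emptyset\ \lor\ n\in\Gamma(A'\oplus X)\ \lor\ n\in\Delta(B'\oplus X)\big).
\]
If this formula holds, the instance $(A',B')=(A,B)$ gives $n\in C$. Conversely, let $n\in C$ and suppose that the first disjunct fails. Since $A\times B\subseteq W$, we have $A\subseteq A'$ or $B\subseteq B'$, so one of the other disjuncts holds. The formula is $\Pi^1_1$ and monotone in $X$, and therefore $C\he X$.

Now assume the condition on degrees. Given $(G,H,t)\in2^\N\times2^\N\times\R$, write $r=\mu(A\cap G)$ and $s=\mu(B\cap H)$, and let
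\[
X:=\lc(t-r)\oplus\lc(t-s)\oplus G^\pm\oplus H^\pm.
\]
As $t=r+(t-r)=s+(t-s)$, the cut $\lc(t)$ reduces to both $A\oplus X$ and $B\oplus X$. Hence it reduces to $X$. By the Baire category theorem there are an operator $\Gamma$, strings $\sigma,\tau$ and a rational open interval $I$ such that
\begin{equation}\label{recover}
\Gamma(\lc(t-r)\oplus\lc(t-s),G,H)=\lc(t)
\end{equation}
for comeager many $(G,H,t)\in[\sigma]\times[\tau]\times I$. Call $(G,H)$ \emph{good} if \eqref{recover} holds for a dense set of $t\in I$. By the Kuratowski--Ulam theorem, good pairs are comeager in $[\sigma]\times[\tau]$.

Fix a rational $t_0\in I$. For $a\ge|\sigma|$ and $b\ge|\tau|$, consider the uniformly computable sets
\[
S_{a,b}:=\lc(t_0-\xi^{A,\sigma}_a)\oplus\lc(t_0-\xi^{B,\tau}_b),
\]
and put $(a,b)$ in $W$ iff $(\forall^*(G,H)\in[\sigma_a]\times[\tau_b])\ t_0\in\Gamma(S_{a,b},G,H)$. Put any other pair $(a,b)$ in $W$ iff $a\in A\cap[0,|\sigma|)$ or $b\in B\cap[0,|\tau|)$. Then $W$ is $\Pi^1_1$, and it behaves as a witness on the pairs of the second kind.

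Let $a\ge|\sigma|$ and $b\ge|\tau|$, and let $(G,H)\in[\sigma_a]\times[\tau_b]$ be good. Suppose that $a\in A$ and $b\in B$. By \eqref{threshold}, $\lc(t-r)\oplus\lc(t-s)\subseteq S_{a,b}$ for all $t$ close enough to $t_0$. Choosing such a $t>t_0$ that satisfies \eqref{recover}, we get $t_0\in\lc(t)\subseteq\Gamma(S_{a,b},G,H)$. Suppose instead that $a\notin A$ and $b\notin B$. Then $S_{a,b}\subseteq\lc(t-r)\oplus\lc(t-s)$ for all $t$ close enough to $t_0$. Choosing such a $t<t_0$ that satisfies \eqref{recover}, we get $\Gamma(S_{a,b},G,H)\subseteq\lc(t)$, and $t_0\notin\lc(t)$. So $(a,b)\in W$ in the first case and $(a,b)\notin W$ in the second.
\end{proof}

Being a $\K$-pair is therefore a first-order property of a pair of degrees, and it is preserved when either degree is lowered.

\begin{definition}
A nontrivial $\K$-pair $(\dg a,\dg b)$ is \emph{maximal} if it is the only $\K$-pair $(\dg a',\dg b')$ with $\dg a\le\dg a'$ and $\dg b\le\dg b'$. We denote by $\J$ the set of joins of maximal $\K$-pairs.
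\end{definition}

The set $\J$ is definable without parameters. The next lemma follows the classical arguments \cite{Jockusch,Kalimullin,GS}.

\begin{lemma}\label{realpairs}
\begin{enumerate}[(i)]
\item If $(A,B)$ is a $\K$-pair and $B$ is not $\Pi^1_1$, then $A\he\overline B$. The same holds with $A$ and $B$ exchanged.
\item If neither $\lc(r)$ nor $\rc(r)$ is $\Pi^1_1$, then $(\lc(r),\rc(r))$ is a maximal $\K$-pair.
\item Every nonzero hypertotal degree is $\deg(r^\pm)$ for some $r$ as in (ii), and so belongs to $\J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $W$ be a witness. For $a\in A$, the $\Pi^1_1$ set $\{b:(a,b)\in W\}$ contains $B$, and the inclusion must be proper. Hence $a\in A$ iff $(a,b)\in W$ for some $b\in\overline B$.

(ii) The set $\{(p,q):p<q\}$ is a witness. The two cuts are complementary, as $r$ is irrational. If $(A,B)$ is a $\K$-pair above $(\lc(r),\rc(r))$, then $(A,\rc(r))$ and $(\lc(r),B)$ are $\K$-pairs. By (i), $A\he\lc(r)$ and $B\he\rc(r)$.

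(iii) Let $X$ be nonhyperarithmetic. If $\KO\leh X$, replace $X$ by its join with the Turing jump of $\KO$, which does not change the hyperdegree. Let $r=\mu(X)$. If one of the cuts of $r$ were $\Pi^1_1$, we would have both $X\le_{\mathrm T}\KO$ and, by Theorem \ref{facts}(ii), $\KO\leh X$. The choice of $X$ excludes this.
\end{proof}

\section{Degrees arising from maximal pairs}\label{sec:maximal}

\subsection{Transfinite sequences}

Let $\Seq:=2^{<\kappa}\cap\LL_\kappa$. We use two notions from metarecursion theory \cite{Sacks}, in the following form.

\begin{definition}
A sequence $x\in2^\kappa$ is \emph{regular} if $x\res\alpha\in\Seq$ for all $\alpha<\kappa$. It is \emph{hyperregular} if it is regular and, for every $\kappa$-c.e.\ relation $\theta\subseteq\N\times\Seq$,
\[
(\forall i)(\exists\alpha<\kappa)\,\theta(i,x\res\alpha)\implies(\exists\beta<\kappa)(\forall i)(\exists\alpha<\beta)\,\theta(i,x\res\alpha).
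\]
\end{definition}

If $x$ is regular or belongs to $\Seq$, let $\In(x):=\{\sigma\in\Seq:\sigma\sqsubseteq x\}$. For every operator $\Gamma$, the relation $n\in\Gamma(\In(\sigma))$ on $\N\times\Seq$ is $\kappa$-c.e.\ by Theorem \ref{facts}(i). Write $\sigma\lhd\tau$ if $\sigma$ and $\tau$ disagree somewhere and $\sigma$ has value $0$ at the first disagreement. The \emph{cuts} of a regular $x$ are
\[
\lc(x):=\{\sigma\in\Seq:\sigma\lhd x\},\qquad\rc(x):=\{\sigma\in\Seq:x\lhd\sigma\}.
\]
The sets $\lc(x)$, $\In(x)$, $\rc(x)$ partition $\Seq$, and both cuts reduce to $\In(x)$ by Lemma \ref{bounded}.

\begin{lemma}\label{longpairs}
If $x$ is regular and neither of its cuts is $\Pi^1_1$, then $(\lc(x),\rc(x))$ is a maximal $\K$-pair with join $\deg(\In(x))$.
\end{lemma}
\begin{proof}
The $\Pi^1_1$ set $\{(\sigma,\tau)\in\Seq^2:\sigma\lhd\tau\}$ contains $\lc(x)\times\rc(x)$. Suppose $\sigma\lhd\tau$, with $\rho0\sqsubseteq\sigma$ and $\rho1\sqsubseteq\tau$. If $\rho\lhd x$ or $\rho1\sqsubseteq x$, then $\sigma\in\lc(x)$; otherwise $\tau\in\rc(x)$. So this set is a witness.

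The sequence $x$ is not eventually constant, since otherwise its cuts would be $\kappa$-c.e. Hence $\sigma\in\Seq$ has an extension in $\lc(x)$ iff $\sigma\notin\rc(x)$, and it has an extension in $\rc(x)$ iff $\sigma\notin\lc(x)$. Thus $\sigma\in\In(x)$ iff $\sigma$ has extensions in both cuts, which gives $\In(x)\he\lc(x)\oplus\rc(x)$.

Let $(A,\rc(x))$ be a $\K$-pair with witness $V$. For $a\in A$, the $\Pi^1_1$ set $\{\sigma\in\Seq:(a,\sigma)\in V\}$ properly contains $\rc(x)$. Therefore $a\in A$ iff $(a,\sigma)\in V$ for some $\sigma$ with an extension in $\lc(x)$, and $A\he\lc(x)$. The other side is symmetric, and maximality follows as in Lemma \ref{realpairs}(ii).
\end{proof}

\begin{lemma}\label{dichotomy}
Let $x$ be regular.
\begin{enumerate}[(i)]
\item If $x$ is not hyperregular, then $\overline\KO\he\In(x)$ and $\deg(\In(x))$ is hypertotal.
\item If $x$ is hyperregular, then $\Gamma(\In(x))=\bigcup_{\alpha<\kappa}\Gamma(\In(x\res\alpha))$ for every operator $\Gamma$. Equivalently, every monotone $\Pi^1_1$ property of $\In(x)$ holds of some $\In(x\res\alpha)$.
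\item If $x$ is hyperregular, then $\deg(\In(x))$ bounds no nonzero hypertotal degree.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\theta$ be a counterexample to hyperregularity. Then
\[
e\notin\KO\iff(\forall i)(\exists\sigma\in\In(x))(\theta(i,\sigma)\land e\notin\KO_{|\sigma|}),
\]
because for $e\in\KO_\beta$ the right-hand side would make $\beta$ a bound for $\theta$. So $\overline\KO\he\In(x)$. The complement of $c[\In(x)]$ is the union of $c[\lc(x)]$, $c[\rc(x)]$ and the $\Sigma^1_1$ set $\N\setminus c[\Seq]$. The last set reduces to $\overline\KO$, so all three reduce to $\In(x)$.

(ii) Let $W$ define $\Gamma$ as in Definition \ref{def:he}, and let $n\in\Gamma(\In(x))$. For $\nu\in\N^{<\N}$ let $P_\nu(S)$ be the statement
\[
(\forall f\sqsupseteq\nu)(\exists m,u)(\langle n,f\res m,u\rangle\in W\land D_u\subseteq S),
\]
and call $\nu$ \emph{bounded} if $P_\nu(\In(x\res\alpha))$ holds for some $\alpha<\kappa$. The relation $P_{\nu i}(\In(\sigma))$ is $\kappa$-c.e.\ in $(i,\sigma)$. So if all immediate extensions $\nu i$ are bounded, hyperregularity and monotonicity give one $\alpha$ that serves for all of them, and $\nu$ is bounded.

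If the empty string were not bounded, there would thus be an $f\in\N^\N$ with no bounded initial segment. But $\langle n,f\res m,u\rangle\in W$ and $D_u\subseteq\In(x)$ for some $m$ and $u$, and then $f\res m$ is bounded because $D_u$ is finite. Hence $n\in\Gamma(\In(x\res\alpha))$ for some $\alpha$. The other inclusion is monotonicity.

(iii) Let $X^\pm=\Gamma(\In(x))$. By (ii), the property ``for every $n$, $\Gamma(S)$ contains $2n$ or $2n+1$'' holds of some $S=\In(x\res\alpha)$. Since $\Gamma(S)\subseteq X^\pm$, we get $\Gamma(S)=X^\pm$, so $X^\pm$ is $\Pi^1_1$.
\end{proof}

\subsection{Maximal pairs}

We show that Lemmas \ref{realpairs} and \ref{longpairs} account for all maximal $\K$-pairs. The classical counterpart is the main theorem of \cite{CGLMS}, which puts every nontrivial $\K$-pair below a semirecursive set and its complement. Our starting point is that, in $\kappa$ steps, every element of a witness can be extended to a maximal rectangle.

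\begin{lemma}\label{rectangles}
Let $(A,B)$ be a nontrivial $\K$-pair with witness $W$. There are sets $P_k,Q_k$, which are $\Pi^1_1$ uniformly in $k\in W$, such that each $k\in W$ has exactly one of the following types:
\[
\text{type }0:\ A\subseteq P_k\text{ and }Q_k\subseteq B;\qquad\text{type }1:\ P_k\subseteq A\text{ and }B\subseteq Q_k.
\]
Moreover, every $a\in A$ lies in $P_k$ for some $k$ of type $1$, and every $b\in B$ lies in $Q_k$ for some $k$ of type $0$.
\end{lemma}
\begin{proof}
Write $W$ as the union of a $\kappa$-computable increasing sequence $(W_\alpha)_{\alpha<\kappa}$ of members of $\LL_\kappa$. Given $k=(a_0,b_0)\in W$, we define increasing sequences $(P^\alpha)$ and $(Q^\alpha)$ by $\Sigma_1$ recursion. Start with $P^0=\{a_0\}$ and $Q^0=\{b_0\}$, and take unions at limits. At stage $\alpha$, the number $2a$ is a \emph{candidate} if $a\notin P^\alpha$ and $\{a\}\times Q^\alpha\subseteq W_\alpha$. The number $2b+1$ is a candidate if $b\notin Q^\alpha$ and $P^\alpha\times\{b\}\subseteq W_\alpha$. The least candidate, if there is one, \emph{acts}: we obtain $(P^{\alpha+1},Q^{\alpha+1})$ by adding $a$ to $P^\alpha$ or $b$ to $Q^\alpha$, respectively. Otherwise nothing changes. The unions $P_k$ and $Q_k$ are uniformly $\Pi^1_1$, and $k\in P_k\times Q_k\subseteq W$.

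We claim that $\{a\}\times Q_k\subseteq W$ implies $a\in P_k$. Each number acts at most once, so there is a stage $\alpha_0$ from which on no number below $2a$ acts. Given $\alpha_j$, let $\alpha_{j+1}>\alpha_j$ be least such that $\{a\}\times Q^{\alpha_j}\subseteq W_{\alpha_{j+1}}$. By admissibility these ordinals exist and $\lambda:=\sup_j\alpha_j<\kappa$. Now $\{a\}\times Q^\lambda\subseteq W_\lambda$, so either $a\in P^\lambda$ or $2a$ acts at stage $\lambda$. This proves the claim. In the same way, $P_k\times\{b\}\subseteq W$ implies $b\in Q_k$.

As $P_k\times Q_k\subseteq W$, we have $Q_k\subseteq B$ or $P_k\subseteq A$. In the first case $A\times Q_k\subseteq W$, so $A\subseteq P_k$ by the claim and $k$ has type $0$. In the second case $k$ has type $1$. Both types together would make $A=P_k$ a $\Pi^1_1$ set.

Finally, let $a\in A$. By the proof of Lemma \ref{realpairs}(i), there is $b\notin B$ with $k:=(a,b)\in W$. Then $a\in P_k$, and $k$ has type $1$ because $b\in Q_k$. The argument for $B$ is symmetric.
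\end{proof}

\begin{theorem}\label{classification}
For every nontrivial $\K$-pair $(A,B)$ there is a $z$, either a real number or a regular sequence, such that $A\he\lc(z)$ and $B\he\rc(z)$. If $(A,B)$ is maximal, both reductions are equivalences.
\end{theorem}
\begin{proof}
Take $W$, $P_k$ and $Q_k$ as in Lemma \ref{rectangles}. Fix a $\kappa$-computable surjection $\alpha\mapsto k_\alpha$ from $\kappa$ onto $W$, and let $d(\alpha)$ be the type of $k_\alpha$.

Suppose first that $d$ is regular. We claim that
\[
a\in A\iff(\exists\sigma\in\lc(d))(\forall\alpha<|\sigma|)(\sigma(\alpha)=0\to a\in P_{k_\alpha}).
\]
Given such a $\sigma$, let $\alpha$ be its first disagreement with $d$. Then $\sigma(\alpha)=0$ and $d(\alpha)=1$, so $a\in P_{k_\alpha}\subseteq A$. Conversely, for $a\in A$ choose $\alpha$ with $d(\alpha)=1$ and $a\in P_{k_\alpha}$. Then $\sigma=(d\res\alpha)0$ works, since $a\in P_k$ for all $k$ of type $0$. By Lemma \ref{bounded}, $A\he\lc(d)$. Symmetrically, $b\in B$ iff there is $\sigma\in\rc(d)$ such that $b\in Q_{k_\alpha}$ whenever $\sigma(\alpha)=1$. So $B\he\rc(d)$, and we take $z=d$.

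Suppose now that $d\res\gamma\notin\LL_\kappa$ for some $\gamma<\kappa$. The set $M:=\{k_\alpha:\alpha<\gamma\}$ is hyperarithmetic, but $D:=\{k\in M:k\text{ has type }1\}$ is not. Hence $r:=\mu(D)$ is not hyperarithmetic. Put
\[
t_a:=\mu(\{k\in M:a\notin P_k\}),\qquad s_b:=\mu(\{k\in M:b\in Q_k\}).
\]
The first of these subsets of $M$ is contained in $D$ if $a\in A$, and contains $D$ if $a\notin A$. The second contains $D$ if $b\in B$, and is contained in $D$ if $b\notin B$. Thus
\[
a\in A\Rightarrow t_a\le r,\qquad a\notin A\Rightarrow t_a\ge r,\qquad b\in B\Rightarrow s_b\ge r,\qquad b\notin B\Rightarrow s_b\le r.
\]
For rational $q$, we have $t_a<q$ iff there is a finite $F\subseteq M$ such that $\mu(M\setminus F)<q$ and $a\in P_k$ for all $k\in F$. So $\{(a,q):t_a<q\}$ is $\Pi^1_1$, and it witnesses that $(A,\rc(r))$ is a $\K$-pair. Likewise, $\{(q,b):q<s_b\}$ witnesses that $(\lc(r),B)$ is a $\K$-pair.

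The cuts of $r$ are complementary and are not both $\Pi^1_1$. If $\rc(r)$ is not $\Pi^1_1$, then $A\he\lc(r)$ by Lemma \ref{realpairs}(i). Consequently $\lc(r)$ is not $\Pi^1_1$ either, and $B\he\rc(r)$ by the same lemma. The other case is symmetric, so we can take $z=r$.

In both cases neither cut of $z$ is $\Pi^1_1$, so $(\lc(z),\rc(z))$ is a $\K$-pair by Lemma \ref{realpairs} or \ref{longpairs}. This gives the last statement.
\end{proof}

\begin{corollary}\label{J}
Every degree in $\J$ is either hypertotal or of the form $\deg(\In(x))$ with $x$ hyperregular. In particular, a degree in $\J$ that bounds a nonzero hypertotal degree is hypertotal.
\end{corollary}
\begin{proof}
Combine Theorem \ref{classification} with Lemmas \ref{longpairs} and \ref{dichotomy}.
\end{proof}

\subsection{The hypertotal degrees}

To tell the two kinds of degrees in $\J$ apart, we look at members of $\J$ that bound exactly one half of a maximal $\K$-pair. For the cuts of a real, adding the other half always yields $\overline\KO$.

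\begin{lemma}\label{spector}
Let $r\in\R$ and $\deg(Y)\in\J$. If $\lc(r)\he Y$ and $\rc(r)\nhe Y$, then $\overline\KO\he Y\oplus\rc(r)$.
\end{lemma}
\begin{proof}
The hypothesis implies that $r$ is not hyperarithmetic. We use the two cases of Corollary \ref{J}. If $Y\eqhe X^\pm$, then $\lc(r)$ is $\Pi^1_1(X)$ but not $\Delta^1_1(X)$. By Theorem \ref{facts}(ii), $\overline\KO\he X^\pm\oplus r^\pm\eqhe Y\oplus\rc(r)$.

Otherwise $Y\eqhe\In(x)$ with $x$ hyperregular. Let $\lc(r)=\Gamma(\In(x))$. Write the relation $q\in\Gamma(\In(\rho))$ as $(\exists w\in\LL_\kappa)\,\chi(q,\rho,w)$ with $\chi$ a $\Delta_0$ formula, and define a $\kappa$-computable function $H\colon\Seq\to\LL_\kappa$ by
\[
H(\sigma):=\{q\in\Q:(\exists\rho\sqsubseteq\sigma)(\exists w\in\LL_{|\sigma|})\,\chi(q,\rho,w)\}.
\]
By Lemma \ref{dichotomy}(ii), the sets $H(x\res\alpha)$ increase to $\lc(r)$. None of them equals $\lc(r)$, since they are hyperarithmetic. We claim that $e\notin\KO$ iff
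\[
(\forall q\in\Q)\big(q\in\rc(r)\lor(\exists\sigma\in\In(x))(q\in H(\sigma)\land e\notin\KO_{|\sigma|})\big).
\]
The formula clearly holds if $e\notin\KO$. If $e\in\KO_\beta$, it fails at any $q\in\lc(r)\setminus H(x\res\beta)$. Hence $\overline\KO\he\In(x)\oplus\rc(r)$.
\end{proof}

Nothing like this happens below a hyperregular sequence. As in the proof of Selman's theorem, we build a generic enumeration of a set, but ours has length $\kappa$.

\begin{lemma}\label{forcing}
Let $d$ be hyperregular. Suppose that $\emptyset\ne A\he\In(d)$, $B\nhe A$ and $E\nhe\In(d)$. Then there is a hyperregular $x$ such that $\deg(\In(x))\in\J$ and
\[
A\he\In(x),\qquad B\nhe\In(x),\qquad E\nhe\In(x)\oplus\In(d).
\]
\end{lemma}
\begin{proof}
For $p\in\Seq$ let $\supp(p):=\{n\in\N:(\exists\beta)\,p(\omega\cdot\beta+n)=1\}$. Our conditions are the members of $\PP:=\{p\in\Seq:\supp(p)\subseteq A\}$, ordered by extension. We describe countably many dense subsets of $\PP$, and let $x$ be the union of an increasing $\omega$-sequence of conditions that meets all of them.

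\smallskip\noindent\emph{Step 1: $x$ is regular, $A\he\In(x)$ and $\deg(\In(x))\in\J$.}
Conditions can be padded with zeros. So for each $\alpha<\kappa$ the conditions of length at least $\alpha$ are dense, and for each $n\in A$ so are those with $n\in\supp(p)$. Hence $x\in2^\kappa$ is regular and $A=\bigcup_{\sigma\in\In(x)}\supp(\sigma)\he\In(x)$.

Since $A\neq\emptyset$, every condition has an extension $p$ with $p0,p1\in\PP$. The choice between $p0\sqsubseteq x$ and $p1\sqsubseteq x$ decides, in either direction we wish, whether $p0\in\lc(x)$. The same holds for whether $p1\in\rc(x)$. Thus we can densely make either cut differ from any given $\Pi^1_1$ set, and Lemma \ref{longpairs} applies.

\smallskip\noindent\emph{Step 2: hyperregularity.}
For sequences $\sigma,\tau$ of equal length, define $\sigma*\tau$ by $(\sigma*\tau)(2\cdot\alpha)=\sigma(\alpha)$ and $(\sigma*\tau)(2\cdot\alpha+1)=\tau(\alpha)$. We make $x*d$ hyperregular. Given a $\kappa$-c.e.\ relation $\theta\subseteq\N\times\Seq$, let
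\[
\mathcal U_i:=\{p\in\PP:\theta(i,\rho)\text{ for some }\rho\sqsubseteq p*(d\res|p|)\}.
\]
These sets are closed under extension in $\PP$. We show that densely many conditions either belong to $\bigcap_i\mathcal U_i$ or, for some $i$, have no extension in $\mathcal U_i$. A condition of the first kind provides the bound that hyperregularity requires for $\theta$. One of the second kind ensures that $\theta(i,\rho)$ fails for all $\rho\sqsubseteq x*d$.

Let $p\in\PP$ have no extension of the second kind, so that every $\mathcal U_i$ is dense among the extensions of $p$. Fix an operator $\Lambda$ with $A=\Lambda(\In(d))$. For each $q\in\Seq$, the property $\supp(q)\subseteq\Lambda(S)$ is monotone and $\Pi^1_1$ in $S$. By Lemma \ref{dichotomy}(ii), $q\in\PP$ iff $\supp(q)\subseteq\Lambda(\In(\tau))$ for some $\tau\in\In(d)$. It follows that $q\in\mathcal U_i$ iff there is $\tau\in\In(d)$ such that
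\[
|q|\le|\tau|\ \land\ \supp(q)\subseteq\Lambda(\In(\tau))\ \land\ (\exists\rho\sqsubseteq q*(\tau\res|q|))\,\theta(i,\rho).
\]
This relation on $\N\times\Seq^2$ is $\kappa$-c.e.\ by admissibility. Write it as $(\exists w)\,\psi(i,q,\tau,w)$ with $\psi$ a $\Delta_0$ formula. Put $q_0:=p$, and let $(q_{i+1},\tau_i,w_i)$ be the least triple, in the canonical well-ordering of $\LL_\kappa$, such that
\[
q_i\sqsubseteq q_{i+1},\qquad\tau_i\sqsubseteq d,\qquad\psi(i,q_{i+1},\tau_i,w_i).
\]
By density this recursion never stops, and $q_{i+1}\in\mathcal U_i$.

We must check that $(q_i)_{i\in\N}\in\LL_\kappa$. For $\sigma\in\Seq$, the \emph{$\sigma$-run} is the same recursion with $\sigma$ in place of $d$ and with the search restricted to triples in $\LL_{|\sigma|}$; it stops if no triple is found. The $\sigma$-run is a member of $\LL_\kappa$ that depends $\kappa$-computably on $\sigma$. Now $\LL_{|\sigma|}$ is an initial segment of the canonical well-ordering, and the sequences in it have length at most $|\sigma|$. Hence for $\sigma\sqsubseteq d$ the $\sigma$-run is an initial part of the true recursion, and for each $i$ it has at least $i$ steps when $\sigma$ is long enough. Since $d$ is hyperregular, the $(d\res\beta)$-run is infinite for some $\beta<\kappa$. Therefore $(q_i)_{i\in\N}\in\LL_\kappa$, and $\bigcup_iq_i$ is an extension of $p$ in $\bigcap_i\mathcal U_i$.

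So $x*d$ is hyperregular, and hence so is $x$. Given an operator $\Gamma$, apply Lemma \ref{dichotomy}(ii) to $x*d$ and to the operator
\[
S\mapsto\Gamma(\{\sigma:(\exists\tau)\,\sigma*\tau\in S\}\oplus\{\tau:(\exists\sigma)\,\sigma*\tau\in S\}).
\]
We obtain
\begin{equation}\label{continuity}
\Gamma(\In(x)\oplus\In(d))=\bigcup_{\alpha<\kappa}\Gamma(\In(x\res\alpha)\oplus\In(d\res\alpha)).
\end{equation}

\smallskip\noindent\emph{Step 3: the two nonreductions.}
Given an operator $\Gamma$ and $p\in\PP$, let
\[
F:=\{n:(\exists q\in\PP)(\exists\tau\in\In(d))(p\sqsubseteq q\land n\in\Gamma(\In(q)\oplus\In(\tau)))\}.
\]
By Lemma \ref{bounded}, $F\he A\oplus\In(d)\eqhe\In(d)$, so $F\ne E$. If there is $n\in F\setminus E$, extend $p$ to a $q$ witnessing $n\in F$; then $q\sqsubseteq x$ implies $n\in\Gamma(\In(x)\oplus\In(d))$. Otherwise there is $n\in E\setminus F$, and by \eqref{continuity}, $p\sqsubseteq x$ implies $n\notin\Gamma(\In(x)\oplus\In(d))$. So densely many conditions ensure $\Gamma(\In(x)\oplus\In(d))\ne E$.

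Similarly, $F':=\{n:(\exists q\in\PP)(p\sqsubseteq q\land n\in\Gamma(\In(q)))\}$ reduces to $A$ alone by Lemma \ref{bounded}, so $F'\ne B$. The same two cases, with Lemma \ref{dichotomy}(ii) for $x$ in place of \eqref{continuity}, show that densely many conditions ensure $\Gamma(\In(x))\ne B$.
\end{proof}

\begin{definition}
A maximal $\K$-pair $(\dg a,\dg b)$ is a \emph{Spector pair} if
\[
(\exists\dg e\not\le\dg a\vee\dg b)(\forall\dg x\in\J)(\dg a\le\dg x\land\dg b\not\le\dg x\to\dg e\le\dg x\vee\dg b).
\]
\end{definition}

\begin{theorem}\label{totality}
A nonzero degree is hypertotal iff it belongs to $\J$ and bounds the join of a Spector pair. Hence the hypertotal degrees are definable in $(\Dhe,\le)$ without parameters.
\end{theorem}
\begin{proof}
Let $\dg y\ne\dg0$ be hypertotal. Then $\dg y\in\J$ by Lemma \ref{realpairs}(iii). There is a nonzero hypertotal $\dg y_0\le\dg y$ that does not bound $\overline\KO$: either $\dg y$ itself will do, or we use Theorem \ref{facts}(iii). By Lemma \ref{realpairs}, $\dg y_0$ is the join of a maximal $\K$-pair $(\lc(r),\rc(r))$. By Lemma \ref{spector}, this is a Spector pair, with $\dg e=\deg(\overline\KO)$.

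For the converse, by Corollary \ref{J} it is enough to show that the join of a Spector pair is hypertotal. Let $(\dg a,\dg b)$ be a maximal $\K$-pair whose join is not hypertotal, so that $\dg a\vee\dg b=\deg(\In(d))$ with $d$ hyperregular. By Theorem \ref{kpairs} the meet of $\dg a$ and $\dg b$ is $\dg0$, whence $\dg b\not\le\dg a$. For any $\dg e\not\le\dg a\vee\dg b$, Lemma \ref{forcing} gives $\dg x\in\J$ with $\dg a\le\dg x$, $\dg b\not\le\dg x$ and $\dg e\not\le\dg x\vee\dg b$. So $(\dg a,\dg b)$ is not a Spector pair.
\end{proof}

The clause about Spector pairs cannot be dropped.

\begin{proposition}\label{difference}
The set $\J$ contains degrees that are not hypertotal, and it is not closed under joins. Consequently, $\Dhe$ and $\De$ are not elementarily equivalent.
\end{proposition}
\begin{proof}
The sequence $0^\kappa$ is hyperregular by admissibility. Lemma \ref{forcing}, with $d=0^\kappa$, $A=\N$ and $B=E=\overline\KO$, gives a hyperregular $x$ with $\deg(\In(x))\in\J$. This degree is nonzero, so it is not hypertotal by Lemma \ref{dichotomy}(iii).

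Suppose that $\In(x)\oplus G^\pm$ has hypertotal degree for nonmeager many $G$. Then there are operators $\Gamma,\Delta$ and a finite string $\sigma$ such that, for comeager many $G\in[\sigma]$, the set $\Gamma(\In(x),G)$ has the form $X^\pm$ and $\Delta(\Gamma(\In(x),G))=\In(x)$. By Lemma \ref{dichotomy}(ii), the property
\[
(\forall^*G\in[\sigma])(\forall n)(2n\in\Gamma(S,G)\lor2n+1\in\Gamma(S,G))
\]
holds of some $S=\In(x\res\alpha)$. So $\Gamma(S,G)=\Gamma(\In(x),G)$ for comeager many $G\in[\sigma]$. But then $\In(x)=\{m:(\forall^*G\in[\sigma])\,m\in\Delta(\Gamma(S,G))\}$ is $\Pi^1_1$, a contradiction.

We can therefore choose a nonhyperarithmetic $G$ such that $\In(x)\oplus G^\pm$ does not have hypertotal degree. Both joinands have degree in $\J$, but by Corollary \ref{J} the join does not. In $\De$, the formula that defines $\J$ defines the nonzero total degrees \cite{Kalimullin,CGLMS}, and these are closed under joins.
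\end{proof}

\section{What can be defined in the whole structure}\label{sec:all}

Theorems \ref{totality} and \ref{SW} let us name each hypertotal degree. By Theorem \ref{cuts}, we can name every degree once we can also name the left cuts of comeager many reals.

\subsection{Generic cuts}

Let $\Omega:=\mu(\KO)$. This real is not hyperarithmetic, but $\lc(\Omega)$ is $\Pi^1_1$. Hence for every real $r$,
\begin{equation}\label{shift}
\lc(r)\he\lc(r-\Omega)\oplus\lc(\Omega)\he(r-\Omega)^\pm.
\end{equation}
We use this to single out the left cut of a generic real.

Let $\mathcal Z$ be the countable family consisting of the $\Delta^1_1$ subsets of $\R$ and the sets
\[
Z_{U,V}:=\{u\in\R:(\forall n)(U(n,u)\leftrightarrow V(n,u-\Omega))\},
\]
where $U\subseteq\N\times\R$ is $\Delta^1_1$ and $V\subseteq\N\times\R$ is $\Pi^1_1$.

\begin{definition}
A real $r$ is \emph{typical} if $\omega_1^r=\kappa$, neither cut of $r$ is $\Pi^1_1$, and every $Z\in\mathcal Z$ containing $r$ is comeager in some neighborhood of $r$.
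\end{definition}

The typical reals form a comeager set, by Theorem \ref{facts}(v) and the Baire property of the members of $\mathcal Z$. If $r$ is typical and $Z\subseteq\R$ is $\Delta^1_1$, then $r\in Z$ iff $Z$ is comeager in some neighborhood of $r$, because the complement of $Z$ also belongs to $\mathcal Z$.

\begin{lemma}\label{orientation}
If $r$ is typical and $A$ is both $\Delta^1_1(r)$ and $\Pi^1_1(r-\Omega)$, then $A\he\lc(r)$.
\end{lemma}
\begin{proof}
Since $\omega_1^r=\kappa$, the set $A$ is computable from the $\alpha$-th jump of $\lc(r)$ for some computable ordinal $\alpha$. Hence there is a $\Delta^1_1$ relation $U$ with $A=\{n:U(n,r)\}$. Write $U_n:=\{u:U(n,u)\}$. Fix also a $\Pi^1_1$ relation $V$ with $A=\{n:V(n,r-\Omega)\}$. Then $r\in Z_{U,V}$. So there is a rational open interval $I_0$ containing $r-\Omega$ such that $Z_{U,V}$ is comeager in $I_1:=I_0+\Omega$. Consider
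\[
C:=\{t\in\R:t\ge\Omega\land(\forall n)(\forall^*u\in I_0)(V(n,u)\to U(n,u+t))\}.
\]
The condition $t\ge\Omega$ says $(\forall q)(q\in\lc(\Omega)\to q<t)$, so it is $\Sigma^1_1$. By Theorem \ref{facts}(iv), $C$ is $\Sigma^1_1$. It contains $\Omega$ by the choice of $I_0$. If $\Omega$ were isolated in $C$, then $\{\Omega\}$ would be $\Sigma^1_1$, contrary to Theorem \ref{facts}(iii). Thus there are arbitrarily small $\varepsilon>0$ with $\Omega+\varepsilon\in C$. For each such $\varepsilon$ and each $n$,
\begin{equation}\label{translate}
(\forall^*u\in I_1)(u\in U_n\to u+\varepsilon\in U_n),
\end{equation}
since for comeager many $u\in I_1$, $U(n,u)$ implies $V(n,u-\Omega)$, which implies $U(n,u+\varepsilon)$.

Fix a rational $p_0\in I_1$ below $r$. We claim that
\[
n\in A\iff(\exists p,q\in\Q)(p_0\le p<q\land q\in\lc(r)\land U_n\text{ is comeager in }(p,q)).
\]
The right-hand side is $\Pi^1_1$ and monotone in $\lc(r)$, so the claim proves the lemma. If $n\in A$, then $U_n$ is comeager in a neighborhood of $r$, and suitable $p,q$ exist. Conversely, given $p$ and $q$, choose $\varepsilon<q-p$ as above. If $U_n$ is comeager in $(p,q+j\varepsilon)$ and $q+j\varepsilon\le r$, then this interval lies in $I_1$, and \eqref{translate} shows that $U_n$ is comeager in $(p,q+(j+1)\varepsilon)$. After finitely many steps we find that $U_n$ is comeager in a neighborhood of $r$. Hence $n\in A$.
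\end{proof}

\begin{proposition}\label{definecut}
Let $r$ be typical. Then $\deg(\lc(r))$ is the greatest degree $\dg a\le\deg((r-\Omega)^\pm)$ for which there is a maximal $\K$-pair $(\dg a,\dg b)$ with $\dg a\vee\dg b=\deg(r^\pm)$.
\end{proposition}
\begin{proof}
The degree of $\lc(r)$ has these properties, by \eqref{shift} and Lemma \ref{realpairs}(ii). Let $(\dg a,\dg b)$ be any pair as in the statement. By Theorem \ref{classification}, it is given by the cuts of some $z$. The degree of $r^\pm$ is nonzero and hypertotal, and it does not bound $\overline\KO$ because $\omega_1^r=\kappa$. By Lemmas \ref{longpairs} and \ref{dichotomy}, $z$ cannot be a regular sequence. So $z$ is a real with $z^\pm\eqhe r^\pm$. Then $\lc(z)$ is $\Delta^1_1(r)$ and $\Pi^1_1(r-\Omega)$, and Lemma \ref{orientation} gives $\dg a\le\deg(\lc(r))$.
\end{proof}

\subsection{Rigidity and biinterpretability}

We can now put the pieces together.

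\begin{theorem}\label{main}
There is a parameter-free interpretation of $(\N,\mathcal P(\N),+,\times,\in)$ in $(\Dhe,\le)$ for which the map $A\mapsto\deg(A)$ is definable without parameters. Consequently:
\begin{enumerate}[(i)]
\item the identity is the only automorphism of $\Dhe$;
\item a relation on $\Dhe$ is definable without parameters iff its preimage under $\deg$ is definable without parameters in second order arithmetic;
\item the first-order theory of $\Dhe$ is computably isomorphic to true second order arithmetic.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{totality}, the hypertotal degrees are a definable copy of $\Dh$. We carry out the interpretation of Theorem \ref{SW} in this copy. We may then quantify over sets and reals, express any statement of second order arithmetic about them, and use the definable map $X\mapsto\deg(X^\pm)$.

The maps $r\mapsto\deg(r^\pm)$ and $r\mapsto\deg((r-\Omega)^\pm)$ are therefore definable. Let $\ell(r)$ be the greatest degree $\dg a$ with the property stated in Proposition \ref{definecut}, if there is one. The partial map $\ell$ is definable, and $\ell(r)=\deg(\lc(r))$ for typical $r$. Let $\varphi(A,\dg b)$ be the statement
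\begin{quote}
for comeager many $(G,t)\in2^\N\times\R$, the degree $\ell(t+\mu(A\cap G))$ exists and lies below $\dg b\vee\deg(G^\pm)\vee\deg(t^\pm)$.
\end{quote}
A set is comeager iff it contains the intersection of a sequence of dense open sets, and such a sequence is coded by a subset of $\N$. So $\varphi$ is expressible by a first-order formula of $\Dhe$ without parameters.

For fixed $A$, the map $(G,t)\mapsto(G,t+\mu(A\cap G))$ is a homeomorphism of $2^\N\times\R$. Hence $t+\mu(A\cap G)$ is typical for comeager many $(G,t)$. By Theorem \ref{cuts}, $\varphi(A,\dg b)$ holds iff $\deg(A)\le\dg b$. Thus $\deg(A)$ is the least $\dg b$ satisfying $\varphi(A,\dg b)$, which proves the main assertion.

An automorphism $\pi$ of $\Dhe$ induces an automorphism of the interpreted copy of $(\N,\mathcal P(\N),+,\times,\in)$, and that structure is rigid. So $\pi$ sends codes of $A$ to codes of $A$, and therefore fixes $\deg(A)$. This is (i). The interpretation, together with the definability of $\he$ in second order arithmetic, gives effective translations of formulas in both directions. These yield (ii) and, by Myhill's isomorphism theorem, (iii).
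\end{proof}

For example, (ii) shows that the following are definable in $\Dhe$: the degree of $\overline\KO$, the set of degrees of $\Sigma^1_1$ sets, the set of degrees containing some $A$ with $A\he\overline A$, and the hyperjump on the hypertotal degrees.

\section{Open problems}\label{sec:open}

Theorem \ref{main} determines which relations are definable in $\Dhe$, but our definitions quantify over degrees that may lie far above the ones being defined. In the classical setting, totality is already definable within the $\Sigma^0_2$ enumeration degrees \cite{GS}.

\begin{problem}
Are the hypertotal degrees below $\deg(\overline\KO)$ definable in the initial segment of $\Dhe$ below $\deg(\overline\KO)$? Is this initial segment rigid?
\end{problem}

Say that $A\preceq B$ if $A$ is $\Pi^1_1(X)$ for every $X$ such that $B$ is $\Pi^1_1(X)$. The failure of Selman's theorem \cite{JG} means that this preorder is strictly coarser than $\he$. It is definable in $\Dhe$ by Theorem \ref{totality}, but our arguments use hyperenumeration operators and do not apply directly to its degrees.

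\begin{problem}
Are the hyperdegrees definable in the degree structure induced by $\preceq$? Is that structure rigid?
\end{problem}

By Theorem \ref{classification}, every nontrivial $\K$-pair lies below a maximal one, but the proof gives no control over which kind of maximal pair is obtained.

\begin{problem}
Which nontrivial $\K$-pairs lie below the pair of cuts of a real number?
\end{problem}

\end{document}
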